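\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\N{{\mathbb{N}}}
\newcommand\Q{{\mathbb{Q}}}
\newcommand\Sq{{\mathrm{Sq}}}
\newcommand\Dih{{\mathrm{Dih}}}
\newcommand\Isom{{\mathrm{Isom}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Erd\H{o}s--Tur\'an problem in non-abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which countably infinite groups satisfy the analogue of the Erd\H{o}s--Tur\'an conjecture on bases of order two. They are the groups in which some coset of a subgroup of index at most two has only finitely many squares. Every other countably infinite group has a basis that represents each element at most four times. Konyagin and Lev had settled the abelian case. The criterion extends to uncountable groups outside one borderline case, where we exhibit a group for which the answer is independent of ZFC.
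\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $G$ be an infinite semigroup, written multiplicatively. For $A \subset G$ and $g \in G$, put
\[
r_A(g) = |\{ (a,b) \in A \times A : ab = g \}|.
\]
We call $A$ a \textit{basis} (of order two) if $AA = G$, and a \textit{bounded basis} if moreover there is an integer $k$ such that $r_A(g) \leq k$ for all $g$. Following Ne\v{s}et\v{r}il and Serra \cite{ns}, we say that $G$ has the \textit{Erd\H{o}s--Tur\'an property} if it has no bounded basis. When $G$ is cancellative, adjoining an element to $A$ increases each value of $r_A$ by at most $2$. Thus the property is unchanged if $AA$ is allowed to miss finitely many elements.

In 1941, Erd\H{o}s and Tur\'an \cite{et} conjectured that $(\N,+)$ has this property. Their conjecture is open, and it has led to the problem of deciding which other structures have the property. Erd\H{o}s \cite{e} proved that the positive integers have it under multiplication, and further semigroups with the property are given in \cite{ns}. In the opposite direction, Nathanson constructed bounded bases in $\Z$ \cite{n1} and in many countable abelian groups and semigroups \cite{n2}. Haddad and Helou \cite{hh} did so in groups derived from fields.

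The problem was solved for infinite \textit{abelian} groups by Konyagin and Lev \cite{kl}. They showed that such a group, written additively, has a bounded basis if and only if
\begin{equation} \label{eq:kl}
|\{2x : x \in G\}| = |G|,
\end{equation}
and that it then has a basis with $r_A \leq 4$. (They also determined when representations can be made unique up to order.) To our knowledge, no corresponding result is known without commutativity, even for finitely generated groups.

\subsection{Our results}
Our aim is to treat the problem in groups that are not assumed to be abelian. For $X \subset G$, write $\Sq(X) = \{x^2 : x \in X\}$. By a \textit{large coset} of a group $G$ we mean a coset of a subgroup of index $1$ or $2$. Define
\[
s(G) = \min \{ |\Sq(C)| : C \textup{ is a large coset of } G \}.
\]
For countable groups, this quantity decides the problem.

\begin{theorem} \label{th:countable}
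Let $G$ be a countably infinite group.
\begin{enumerate}[(i)]
\item If $s(G)$ is finite, then $G$ has the Erd\H{o}s--Tur\'an property.
\item If $s(G)$ is infinite, then $G$ has a basis $A$ with $r_A \leq 4$.
\end{enumerate}
\end{theorem}

In an abelian group, the Erd\H{o}s--Tur\'an property can only be caused by the diagonal representations $g = a + a$. This is no longer so in general. The infinite dihedral group has infinitely many squares, and yet each of its bases has an unbounded representation function. Among finitely generated groups, all examples are of this kind. For an abelian group $V$, let $\Dih(V) = V \rtimes \{\pm 1\}$, where $-1$ acts by inversion.

\begin{corollary} \label{cor:fg}
A finitely generated infinite group $G$ has the Erd\H{o}s--Tur\'an property if and only if $G/N \cong \Dih(\Z^d)$ for some finite normal subgroup $N$ and some $d \geq 1$.
\end{corollary}

Theorem \ref{th:countable} is the countable case of two results that hold in every cardinality. The first one provides bases.

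\begin{theorem} \label{th:existence}
Let $G$ be an infinite group with $s(G) = |G|$. Then $G$ has a basis $A$ with $r_A \leq 4$.
\end{theorem}

The hypothesis holds whenever $G$ has no subgroup of index $2$ (see Section \ref{sec:quotient}), so it holds for all infinite simple groups. For abelian groups it is equivalent to \eqref{eq:kl}. The second result gives the obstructions. As usual, $\lambda^+$ is the least cardinal greater than $\lambda$.

\begin{theorem} \label{th:obstruction}
Let $G$ be an infinite group with a bounded basis. Then
\begin{enumerate}[(i)]
\item $s(G)$ is infinite,
\item $|\Sq(L)| = |G|$ for every subgroup $L$ of index at most $2$,
\item $|G| \leq s(G)^+$.
\end{enumerate}
\end{theorem}

Thus an infinite group has a bounded basis if and only if $s(G) = |G|$, except possibly when $s(G)$ is infinite and $|G| = s(G)^+$. We do not classify the groups in this borderline case. Our last result shows that the exception cannot be removed.

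\begin{theorem} \label{th:ch}
Let $V$ be a vector space over $\Q$. The group $\Dih(V) \times \Z$ has a bounded basis if and only if $|V| \leq \aleph_1$. In particular, $\Isom(\R) \times \Z$ has the Erd\H{o}s--Tur\'an property if and only if the continuum hypothesis fails.
\end{theorem}

As in \cite{n1,kl}, the bases in Theorem \ref{th:existence} are built by adjoining two elements $x,y$ at a time, with $xy$ prescribed. Two difficulties appear in the non-abelian case. First, both $x^2$ and $y^2$ must avoid the products already formed, and we have to find out in which groups this can be arranged. Second, $yx$ is conjugate to $xy$, so it may be impossible to keep it away from those products. We control this by choosing the values of $yx$ in advance, through a matching in each conjugacy class.

Section \ref{sec:prelim} collects the tools that we need. In Section \ref{sec:cover}, we deal with the first difficulty. Theorem \ref{th:existence} is proved in Section \ref{sec:existence}. Section \ref{sec:obstruction} contains the proofs of Theorems \ref{th:obstruction} and \ref{th:countable} and of Corollary \ref{cor:fg}, and Section \ref{sec:ch} that of Theorem \ref{th:ch}. We work in ZFC throughout.

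\section{Preliminaries} \label{sec:prelim}

\subsection{Classical results}
The first two statements below are due to B.~H.~Neumann \cite{ne}, and the third is Dicman's lemma \cite[14.5.7]{r}.

\begin{lemma} \label{lem:classical}
\begin{enumerate}[(i)]
\item \label{it:cover} If a group is the union of $m$ cosets of subgroups, where $m$ is finite, then one of these subgroups has index at most $m$.
\item \label{it:bfc} If the conjugacy classes of a group are finite and of bounded size, then its commutator subgroup is finite.
\item \label{it:dicman} A finite set of elements of finite order that is invariant under conjugation generates a finite subgroup.
\end{enumerate}
\end{lemma}

For uncountable groups we also need a theorem of Schlichting \cite{s} and of Bergman and Lenstra \cite{bl}.

\begin{lemma} \label{lem:bl}
Let $H$ be a subgroup of $G$. If the indices $[H : H \cap xHx^{-1}]$, $x \in G$, have a finite upper bound, then $G$ has a normal subgroup $N$ such that $H \cap N$ has finite index in both $H$ and $N$.
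\end{lemma}

Finally, we use M.~Hall's form \cite{h} of the marriage theorem.

\begin{lemma} \label{lem:hall}
A family of finite sets has a system of distinct representatives provided that, for every integer $m$, any $m$ of its members have at least $m$ elements in their union.
\end{lemma}

\subsection{The subgroup generated by the squares of a large coset} \label{sec:quotient}
We will use the identity
\begin{equation} \label{eq:identity}
t^{-1} a t = t^{-2} (ta)^2 a^{-1},
\end{equation}
valid for any two elements of a group.

\begin{lemma} \label{lem:quotient}
Let $C$ be a coset of a subgroup $L$ of index at most $2$ in $G$, and let $N = \langle \Sq(C) \rangle$. Then $N$ is a normal subgroup of $G$ contained in $L$. Furthermore:
\begin{enumerate}[(i)]
\item $N$ is finite if $\Sq(C)$ is finite, and $|N| = |\Sq(C)|$ otherwise.
\item If $C = L$, then $L/N$ is abelian of exponent at most $2$.
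\item If $C \neq L$, then $L/N$ is abelian and $G/N \cong \Dih(L/N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $C$ is invariant under conjugation, and all squares lie in $L$. This gives the first assertion. The odd powers of an element of $C$ lie in $C$. Hence if $\Sq(C)$ is finite, its elements have finite order, and Lemma \ref{lem:classical}\eqref{it:dicman} applies. The rest of (i) is clear, and so is (ii).

For (iii), let $t \in C$ and $a \in L$. Both $t^2$ and $(ta)^2$ lie in $N$. By \eqref{eq:identity}, the image of $t$ in $G/N$ is an involution that acts on $L/N$ by inversion. In particular $L/N$ is abelian.
\end{proof}

If $G$ is infinite and has no subgroup of index $2$, then its only large coset is $G$, and (ii) forces $N = G$. By (i) we get $s(G) = |G|$, as claimed in the introduction.

\section{Covering a group by square roots} \label{sec:cover}

In this section, we show that large cosets are the only obstacle to factoring an element into two factors with new squares.

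\begin{proposition} \label{prop:cover}
Let $G$ be a group, $g \in G$ and $F \subset G$. Suppose that $x^2 \in F$ or $y^2 \in F$ whenever $xy = g$.
\begin{enumerate}[(i)]
\item If $F$ is finite, then $s(G)$ is finite.
\item If $F$ is infinite, then $s(G) \leq |F|$.
\end{enumerate}
\end{proposition}

We may assume that $F = F^{-1}$. If $R = \{x \in G : x^2 \in F\}$, the hypothesis then reads
\begin{equation} \label{eq:cover}
G = R \cup gR.
\end{equation}
This condition is inherited by quotients of $G$, with $F$ and $g$ replaced by their images.

Covers by translates of sets of square roots occur in the work of Cameron and Johnson \cite{cj}. Leemann and de la Salle \cite[Section 4]{ls} showed, using random walks, that a finitely generated group satisfying \eqref{eq:cover} with $F$ finite is virtually abelian. The passage from square roots to cosets of centralizers, which begins our proof, is also used in their paper.

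\begin{proof}[Proof of Proposition \ref{prop:cover}(i)]
By \eqref{eq:cover}, $G$ is covered by the $n = 2|F|$ sets $u\{t : t^2 = f\}$, where $u \in \{1,g\}$ and $f \in F$. Put $m = n(n+1)$, and let $D$ be the set of elements of $G$ having at most $m$ conjugates. Then $D$ is symmetric, contains $1$ and is invariant under conjugation.

We claim that for any $a_0, \ldots, a_n \in G$, there are $j<k$ with $a_j^{-1}a_k \in D$. Indeed, let $x \in G$. For some $j<k$, the elements $xa_j$ and $xa_k$ lie in the same one of our $n$ sets. Thus for some $u \in \{1,g\}$, the elements $t = u^{-1}xa_j$ and $a = a_j^{-1}a_k$ satisfy $t^2 = (ta)^2$. By \eqref{eq:identity},
\[
t^{-1}at = a^{-1}.
\]
For fixed $u,j,k$, this equation confines $t$ to one coset of the centralizer of $a$. Hence it confines $x$ to one coset of a conjugate of this centralizer. There are at most $m$ triples $(u,j,k)$, so the claim follows from Lemma \ref{lem:classical}\eqref{it:cover}.

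Let $T \subset G$ be maximal subject to $t^{-1}t' \notin D$ for all distinct $t,t' \in T$. Then $|T| \leq n$ and $G = TD$. Therefore the normal subgroup $K = \langle D \rangle$ has finite index, and $K = (T \cap K)D$. Each element of the finite set $T \cap K$ is a product of elements of $D$, so it has finitely many conjugates. It follows that the conjugacy classes of $K$ have bounded size. By Lemma \ref{lem:classical}\eqref{it:bfc}, the commutator subgroup $K'$ is finite. If a large coset of $G/K'$ has finitely many squares, then so does its preimage in $G$. We may therefore assume that $K$ is abelian.

Let $E$ be the ring of endomorphisms of $K$, and let $J$ be the two-sided ideal of endomorphisms with finite image. Conjugation on $K$ defines a homomorphism
\[
\rho : G \longrightarrow (E/J)^{\times}
\]
whose kernel contains $K$. Put $C = \rho^{-1}(-1)$. This set is either empty or a coset of $\ker \rho$. For $x \in G$ and $k \in K$, we have
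\[
(xk)^2 = x^2 \varphi_x(k), \qquad \textup{where } \varphi_x(k) = (x^{-1}kx)\,k.
\]
The map $\varphi_x$ is an endomorphism of $K$, and its class in $E/J$ is $\rho(x)^{-1} + 1$. Thus it has finite image exactly when $x \in C$. Since $C$ is a union of finitely many cosets of $K$, the set $\Sq(C)$ is finite.

If $x \notin C$, then $\ker \varphi_x$ has infinite index in $K$, and $\{k \in K : xk \in R\}$ is a union of finitely many cosets of $\ker \varphi_x$. On the other hand, for every $x \in G$, \eqref{eq:cover} gives
\[
K = \{k \in K : xk \in R\} \cup \{k \in K : g^{-1}xk \in R\}.
\]
By Lemma \ref{lem:classical}\eqref{it:cover}, at least one of $x$ and $g^{-1}x$ belongs to $C$. Hence $G = C \cup gC$, and $C$ is a large coset.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}(ii)]
Let $H = \langle F \cup \{g\} \rangle$, so that $|H| = |F|$. The index $i(x) = [H : H \cap xHx^{-1}]$ depends only on the double coset $HxH$. Fix $x \in G$. By \eqref{eq:cover}, $H$ is the union of the two sets
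\[
Y_u = \{a \in H : u^{-1}xa \in R\}, \qquad u \in \{1,g\}.
\]
Suppose that $b \in Y_u$, and put $t = u^{-1}xb$, an element of $R \cap HxH$. If $a \in H$ and $ba \in Y_u$, then $t^2$ and $(ta)^2$ lie in $H$. By \eqref{eq:identity}, so does $t^{-1}at$. Therefore
\[
Y_u \subset b\,(H \cap tHt^{-1}).
\]
This shows that $H$ is covered by at most two cosets of subgroups of index $i(x)$. Hence $i(x) \leq 2$.

Let $N$ be the normal subgroup given by Lemma \ref{lem:bl}. Then $|N| = |F|$, and the image of $F$ in $G/N$ is finite. By part (i), some large coset of $G/N$ has finitely many squares. Its preimage in $G$ is a large coset with at most $|N|$ squares.
\end{proof}

\section{Existence of bounded bases} \label{sec:existence}

Throughout this section, $G$ is an infinite group with $s(G) = |G| = \kappa$, and $\theta$ denotes an infinite regular cardinal with $\theta \leq \kappa$. A set is called \textit{$\theta$-small} if it has fewer than $\theta$ elements. By Proposition \ref{prop:cover}, for any $\theta$-small set $F$, every element of $G$ is a product $xy$ with $x^2, y^2 \notin F$. We first add to this some control on $yx$.

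\begin{lemma} \label{lem:matching}
There is an injective map $\pi_\theta : G \to G$ with the following property. For any $g \in G$ and any $\theta$-small $F \subset G$, there are $x,y \in G$ such that
\[
xy = g, \qquad x^2, y^2 \notin F, \qquad yx \notin F \setminus \{\pi_\theta(g)\}.
\]
\end{lemma}

\begin{proof}
Write $g \approx g'$ if for every $\theta$-small $F$ there are $x,y$ with $xy = g$, $yx = g'$ and $x^2,y^2 \notin F$. This relation is symmetric, it only relates conjugate elements, and it is preserved by inner automorphisms. On a conjugacy class $\mathcal{C}$, it therefore defines a graph, possibly with loops, in which the sets $\Gamma(g) = \{g' : g \approx g'\}$ all have the same cardinality $d$. We define $\pi_\theta$ as an injection of each class $\mathcal{C}$ into itself.

\noindent \textit{Case 1:} $d = 0$. Let $\pi_\theta$ be the identity on $\mathcal{C}$. Let $g \in \mathcal{C}$ and let $F$ be $\theta$-small. For each $f \in F$, choose a $\theta$-small set $F_f$ witnessing that $g \not\approx f$. As $\theta$ is regular, $F' = F \cup \bigcup_{f \in F} F_f$ is $\theta$-small. Write $g = xy$ with $x^2,y^2 \notin F'$. Then $yx \notin F$.

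\noindent \textit{Case 2:} $d > 0$. It is enough to choose distinct elements $\pi_\theta(g) \in \Gamma(g)$ for $g \in \mathcal{C}$. Suppose first that $d$ is finite. By symmetry, each element of $\mathcal{C}$ lies in $\Gamma(g)$ for exactly $d$ values of $g$. Double counting then verifies the hypothesis of Lemma \ref{lem:hall}. If $d$ is infinite, each connected component of the graph has exactly $d$ elements. Well-order it in type $d$ and choose the values one at a time. At each step fewer than $d$ values have been used, so a choice is available.
\end{proof}

The next lemma is the inductive step of the construction.

\begin{lemma} \label{lem:step}
Let $A \subset G$ be $\theta$-small and let $g \in G \setminus AA$. There are $x,y$ with $xy = g$ such that $A' = A \cup \{x,y\}$ satisfies
\begin{enumerate}[(i)]
\item $r_{A'}(z) = r_A(z)$ if $z \in AA$ and $z \neq \pi_\theta(g)$,
\item $r_{A'}(z) \leq r_A(z) + 1$ if $z \in AA$ and $z = \pi_\theta(g)$,
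\item $r_{A'}(z) \leq 3$ if $z \notin AA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the set of products of three elements of $A \cup A^{-1} \cup \{1,g,g^{-1}\}$. Choose $x,y$ by Lemma \ref{lem:matching} with $F = BB$. None of $x,y,x^2,y^2$ lies in $B$. In particular $x,y \notin A$, and $x \neq y$ because $x^2 \neq g$. The new products fall into three families:
\[
\textup{(a) } ax,\ ay \ \ (a \in A), \qquad \textup{(b) } xa,\ ya \ \ (a \in A), \qquad \textup{(c) } x^2,\ y^2,\ xy,\ yx.
\]
By the definition of $B$, the products in (a) and (b), as well as $x^2$ and $y^2$, lie outside $AA \cup \{g\}$. Thus the only new product that can lie in $AA$ is $yx$. If it does, it lies in $F$ and so equals $\pi_\theta(g)$. This proves (i) and (ii).

The products in (a) are distinct. Indeed, $ax = a'y$ would give $gy^{-2} = xy^{-1} = a^{-1}a'$, whence $y^2 \in B$. Similarly, $xa = ya'$ would give $g^{-1}x^2 = y^{-1}x = a'a^{-1}$, whence $x^2 \in B$. So the products in (b) are distinct too.

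Since $x \neq y$, the only possible coincidences in (c) are $x^2 = y^2$ and $xy = yx$. If $x^2 = y^2$, this element does not occur in (a) or (b), because $x,y \notin A$. If $xy = yx$, this element is $g$, which does not occur in (a) or (b) either. Hence an element occurring twice in (c) has exactly two new representations. Any other element occurs at most once in each family, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:existence}]
We first find a well-ordering of $G$, and an infinite regular cardinal $\theta(g) \leq \kappa$ for each $g \in G$, such that
\begin{enumerate}[(i)]
\item each $g$ has fewer than $\theta(g)$ predecessors,
\item the map $\pi(g) = \pi_{\theta(g)}(g)$ is injective.
\end{enumerate}

\noindent \textit{Case 1:} $\kappa$ is regular. Well-order $G$ in type $\kappa$ and take $\theta(g) = \kappa$.

\noindent \textit{Case 2:} $\kappa$ is singular, of cofinality $\mu$. Choose a strictly increasing sequence $(\theta_i)_{i<\mu}$ of regular cardinals with $\mu < \theta_i < \kappa$ and with supremum $\kappa$. Consider the graph on $G$ that joins $g$ to $\pi_{\theta_i}(g)$ for all $g$ and $i$. Since these maps are injective, its degrees are at most $\mu$, and so its components have at most $\mu$ elements.

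Enumerate $G$ as $(g_\alpha)_{\alpha<\kappa}$. Let $H_i$ be the union of the components that meet $\{g_\alpha : \alpha < \theta_i\}$, and put $G_i = H_i \setminus \bigcup_{j<i} H_j$. The sets $G_i$ partition $G$, we have $|G_i| \leq \theta_i$, and $\pi_{\theta_i}$ maps $G_i$ into itself. Take $\theta(g) = \theta_i$ for $g \in G_i$, so that (ii) holds. List the sets $G_i$ one after another, with $G_i$ in order type at most $\theta_i$. Then (i) holds, because $\theta_i$ is regular and greater than $\mu$.

We now start from the empty set and run through $G$ in this order, taking unions at limit stages. When we reach $g$, the current set is $\theta(g)$-small by (i). If it already represents $g$, we do nothing. Otherwise we enlarge it by Lemma \ref{lem:step} with $\theta = \theta(g)$. The final set $A$ is a basis. An element $z$ receives at most three representations at the step where it is first represented. After that, it can gain a representation only at a step $g$ with $\pi(g) = z$, and it then gains just one. By (ii), $r_A(z) \leq 4$.
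\end{proof}

\section{Groups with the Erd\H{o}s--Tur\'an property} \label{sec:obstruction}

A bounded basis can contain only few elements of a coset with few squares. We show that the rest of the basis must then be too dense.

\begin{proof}[Proof of Theorem \ref{th:obstruction}]
Let $A$ be a basis with $r_A \leq k$. For every $X \subset G$, we have
\begin{equation} \label{eq:few}
|A \cap X| \leq k\,|\Sq(X)|.
\end{equation}
Since $|A| = |G|$, this gives $|\Sq(G)| = |G|$.

Now let $L$ be a subgroup of index $2$, and let $C$ be one of its cosets. Suppose that $\lambda = |\Sq(C)| < |G|$. We have to show that $\lambda$ is infinite, that $C \neq L$ and that $|G| \leq \lambda^+$. Put $N = \langle \Sq(C) \rangle$ and $B = A \cap C$, and fix $\sigma \in G \setminus L$. A product lying outside $L$ has one factor in each coset of $L$. Therefore
\begin{equation} \label{eq:outer}
G \setminus L \subset AB \cup BA.
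\end{equation}

\noindent \textit{Case 1:} $\lambda$ is finite. By \eqref{eq:few}, $B$ is finite. Choose a finite symmetric set $S \supset B \cup \{1,\sigma\}$ with $|S| > 16k|B|^2$. Let $H = \langle S \rangle$, and let $S^n$ be the set of products of $n$ elements of $S$. For each $x \in S^{n-1}$, one of $x$ and $\sigma x$ lies in $S^n \setminus L$. Together with \eqref{eq:outer}, this gives
\[
\tfrac12 |S^{n-1}| \leq |S^n \setminus L| \leq 2|B|\,|A \cap S^{n+1}|.
\]
Since $|A \cap S^{n+1}|^2 \leq k|S^{2n+2}|$, we obtain
\begin{equation} \label{eq:growth}
|S^{n-1}|^2 \leq 16k|B|^2\,|S^{2n+2}|.
\end{equation}
If $H$ is finite, taking $n$ large gives $|H| \leq 16k|B|^2$, contrary to the choice of $S$. Suppose that $H$ is infinite. By Lemma \ref{lem:quotient}, $H \cap N$ is finite, and $H/(H \cap N)$ has a finitely generated abelian subgroup of index $2$, of some rank $d \geq 1$. Hence $|S^n|$ lies between two positive constant multiples of $n^d$, which contradicts \eqref{eq:growth}. So this case does not occur.

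\noindent \textit{Case 2:} $\lambda$ is infinite. Let $M$ be the normal closure of $N \cup B$ if $C = L$, and of $N \cup \sigma^{-1}B$ otherwise. Then $M \subset L$. Since $L/N$ is abelian, each of its elements has at most two conjugates in $G/N$. As $|B| \leq \lambda$, it follows that $|M| = \lambda$ and $|G/M| = |G|$. We use bars for images in $G/M$. Each coset of $M$ has $\lambda$ elements, so
\begin{equation} \label{eq:bar}
r_{\overline{A}}(z) \leq \lambda \qquad \textup{for all } z \in G/M.
\end{equation}

If $C = L$, then $\overline{B} = \{1\}$. By \eqref{eq:outer}, $\overline{A}$ contains every element outside $L/M$. The products $xx^{-1}$ then give $r_{\overline{A}}(1) = |G|$, contrary to \eqref{eq:bar}. Hence $C \neq L$ and $\overline{B} = \{\overline{\sigma}\}$.

Write the abelian group $V = L/M$ additively, and put $P = \overline{A} \cap V$. Since $\overline{\sigma}$ acts on $V$ by inversion, \eqref{eq:outer} gives
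\begin{equation} \label{eq:half}
V = P \cup (-P).
\end{equation}
Suppose that $|G| > \lambda^+$, and let $W$ be a subgroup of $V$ of cardinality $\lambda^+$. By \eqref{eq:bar}, at most $\lambda^+$ elements $x \in P$ satisfy $w - x \in P$ for some $w \in W$. Since $|P| = |G|$, we can find $x \in P$ such that $w - x \notin P$ for all $w \in W$. Then $x - w \in P$ for all $w \in W$, by \eqref{eq:half}. So $x$ has the representations
\[
x = (x-w) + w, \qquad w \in P \cap W.
\]
By \eqref{eq:half} again, there are $\lambda^+$ of them. This contradicts \eqref{eq:bar}, and therefore $|G| \leq \lambda^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:countable}]
Part (i) follows from Theorem \ref{th:obstruction}(i). If $s(G)$ is infinite, then $s(G) = \aleph_0 = |G|$, and part (ii) follows from Theorem \ref{th:existence}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fg}]
Suppose that $G/N \cong \Dih(\Z^d)$ with $N$ finite. The elements that do not map into $\Z^d$ form a large coset whose squares lie in $N$. So $s(G)$ is finite and Theorem \ref{th:countable}(i) applies.

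Conversely, suppose that $G$ has the Erd\H{o}s--Tur\'an property. By Theorem \ref{th:countable}(ii), some coset $C$ of a subgroup $L$ of index at most $2$ has finitely many squares. By Lemma \ref{lem:quotient}, $N_0 = \langle \Sq(C) \rangle$ is finite and $L/N_0$ is an infinite, finitely generated abelian group. Such a group cannot have exponent $2$, so $C \neq L$ and $G/N_0 \cong \Dih(L/N_0)$. It remains to factor out the torsion subgroup of $L/N_0$, which is finite.
\end{proof}

\section{The borderline case} \label{sec:ch}

In this section we prove Theorem \ref{th:ch}. The main task is to find a bounded basis of $\Dih(V) \times \Z$ when $V$ has dimension $\aleph_1$ over $\Q$. In view of \eqref{eq:half}, we start by choosing half of $V$.

Fix a vector space basis $(e_\alpha)_{\alpha<\omega_1}$ of $V$. The \textit{level} $\ell(v)$ of a nonzero vector $v$ is the largest $\alpha$ at which $v$ has a nonzero coordinate. We denote this coordinate by $c(v)$. We order the group $V$ by declaring $v > 0$ when $c(v) > 0$. Put
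\[
Q = \{3^j a/b : j,a,b \in \Z,\ a \equiv b \not\equiv 0 \bmod 3\}, \qquad P = \{v \in V \setminus \{0\} : c(v) \in Q\}.
\]
For a nonzero rational $q$, exactly one of $q$ and $-q$ lies in $Q$, and exactly one of $q$ and $q/2$ lies in $Q$. Consequently:
\begin{enumerate}[(P1)]
\item if $v \neq 0$ and $v \notin P$, then $-v \in P$ and $v/2 \in P$;
\item if $v,v' \in P$, then $v+v' \neq 0$ and $\ell(v+v') = \max(\ell(v),\ell(v'))$.
\end{enumerate}
The set $P_\alpha$ of elements of $P$ of level $\alpha$ is countable. This allows us to label the elements of $P$ by rationals.

\begin{lemma} \label{lem:labels}
There is a map $\iota : P \to \Q$, strictly increasing on each $P_\alpha$, such that for every $z \in V$ at most two pairs $(v,u) \in P \times P$ satisfy
\[
v+u = z, \qquad \ell(u) < \ell(v), \qquad \iota(u) = \iota(v).
\]
\end{lemma}

\begin{proof}
Suppose that $\iota$ has been defined on all levels below $\alpha$. Enumerate $P_\alpha$ as $v_1, v_2, \ldots$. We label these elements in turn, keeping $\iota$ strictly increasing. Once $v \in P_\alpha$ is labelled, put
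\[
Z(v) = \{v+u : u \in P,\ \ell(u) < \alpha,\ \iota(u) = \iota(v)\}.
\]
All elements of $Z(v)$ have level $\alpha$. It therefore suffices to ensure that no element lies in three of the sets $Z(v_n)$.

Let $v<v'$ be two labelled elements of $P_\alpha$, and let $v+u = v'+u'$ be an element of $Z(v) \cap Z(v')$, with $u,u'$ as in the definition. Then $u>u'$ while $\iota(u)<\iota(u')$, so $u$ and $u'$ have different levels. The larger of these levels is $\ell(u-u') = \ell(v'-v)$. An element of $P$ is determined by its level and its label, so $|Z(v) \cap Z(v')| \leq 2$.

Thus only finitely many $z$ lie in two of the sets $Z(v_1), \ldots, Z(v_{n-1})$. For each of them, the requirement $z \notin Z(v_n)$ excludes at most one value of $\iota(v_n)$. Monotonicity leaves a nonempty open interval of rationals, so a suitable value exists.
\end{proof}

Next we attach a set of integers to each label. Let $I = \Q \cup \{*\}$. We call a pair $(i,j) \in I \times I$ \textit{special} if $i = j$ or $* \in \{i,j\}$.

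\begin{lemma} \label{lem:fibres}
There are pairwise disjoint sets $S_i \subset \Z$, $i \in I$, such that for every integer $n$:
\begin{enumerate}[(i)]
\item for each special pair $(i,j)$, the equation $s+s' = n$ has at least one and at most four solutions in $S_i \times S_j$;
\item this equation has at most two solutions in the union of the sets $S_i \times S_j$ with $(i,j)$ not special.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with empty sets, and run through the countably many triples $(i,j,n)$ with $(i,j)$ special. If $n$ is not yet in $S_i+S_j$, put $t$ into $S_i$ and $n-t$ into $S_j$, where $t$ is a large integer. We call the pair $\{t,n-t\}$ \textit{planned}. Let $S$ be the finite set of integers used before this step. We take $t$ so large that $t$ and $n-t$ are distinct and not in $S$, and that the numbers
\[
2t, \qquad 2(n-t), \qquad t+s, \qquad n-t+s \qquad (s \in S)
\]
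are distinct and not in $S+S$. In the end, each $n$ is the sum of at most one unordered pair that was not planned. For each special $(i,j)$, it is also the sum of at most one planned pair with members in $S_i$ and $S_j$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ch}]
Write $\Dih(V) = V \cup V\sigma$, where $\sigma$ is an involution that inverts $V$, and let $G = \Dih(V) \times \Z$. The squares of the large coset $V\sigma \times \Z$ form the subgroup $\{0\} \times 2\Z$. Every large coset contains a coset of this central subgroup, so it has infinitely many squares. Hence $s(G) = \aleph_0$. If $V$ is countable, $G$ has a bounded basis by Theorem \ref{th:countable}. If $|V| > \aleph_1$, it has none by Theorem \ref{th:obstruction}.

Suppose that $|V| = \aleph_1$. With the notation above, put $\iota(0) = *$ and
\[
A = \{(v,s) : v \in P \cup \{0\},\ s \in S_{\iota(v)}\} \cup \{(\sigma,s) : s \in S_*\}.
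\]
We show that $1 \leq r_A \leq 32$, by distinguishing three kinds of elements.

\noindent \textit{Case 1:} $(z\sigma,n)$, where $z \in V$. A representation has the form $(z,s)(\sigma,s')$ with $z \in P \cup \{0\}$, or $(\sigma,s)(-z,s')$ with $-z \in P \cup \{0\}$. By (P1), at least one of these forms is available. Lemma \ref{lem:fibres}(i) gives between $1$ and $8$ representations.

\noindent \textit{Case 2:} $(0,n)$. By (P2), a representation has the form $(0,s)(0,s')$ or $(\sigma,s)(\sigma,s')$. Again there are between $1$ and $8$ of them.

\noindent \textit{Case 3:} $(z,n)$, where $z \in V \setminus \{0\}$. A representation has the form $(v,s)(v',s')$ with $v,v' \in P \cup \{0\}$. By (P1) and Lemma \ref{lem:fibres}(i), there is one with $(v,v') = (z,0)$ or with $(v,v') = (z/2,z/2)$.

At most $8$ representations have $v = 0$ or $v' = 0$. Consider next those with $v,v' \in P$ and $\iota(v) = \iota(v')$. If $v$ and $v'$ have the same level, they are both equal to $z/2$. Otherwise Lemma \ref{lem:labels} leaves at most four ordered pairs $(v,v')$. These five pairs give at most $20$ representations. Finally, suppose that $v,v' \in P$ and $\iota(v) \neq \iota(v')$. By Lemma \ref{lem:fibres}(ii), there are at most two possibilities for $(s,s')$, and each determines both labels. By (P2), one of $v,v'$ has level $\ell(z)$. That vector is determined by its label, and it determines the other one. This gives at most $4$ further representations, and at most $32$ in all.

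The last assertion of the theorem follows since $\Isom(\R) \cong \Dih(\R)$ and $|\R| = 2^{\aleph_0}$.
\end{proof}

We end by noting that the conditions of Theorem \ref{th:obstruction} are not sufficient in the borderline case. Let $V$ be as above, let $U$ be a group of exponent $2$ and cardinality $\aleph_1$, and let $G = \Dih(V \oplus U) \times \Z$. Then $s(G) = \aleph_0$, and every subgroup of index at most $2$ contains $V$, so the three conditions hold. Suppose that $G$ had a bounded basis, and follow Case 2 of the proof of Theorem \ref{th:obstruction} with $L = (V \oplus U) \times \Z$ and $C = G \setminus L$. By \eqref{eq:half}, $\overline{A}$ would contain the whole image of $U$, which contradicts \eqref{eq:bar} at the identity. It would be interesting to know whether such an excess of involutions is the only further obstruction when $|G| = s(G)^+$.

\end{document}
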